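\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Online $k$-Median with Consistent Clusters:\\ A Short Proof and a Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online $k$-median with consistent clusters, each arriving point must immediately receive one of $k$ permanent labels. The algorithm is told in advance a budget $B$ that is at least the optimal cost. Moseley, Newman and Pruhs gave a deterministic polynomial-time algorithm of cost $O(k^5 3^k B)$, and showed that cost $\Omega(kB)$ is unavoidable. We give a short, self-contained proof of their upper bound, using a new algorithm with two rules. The proof also improves the bound to $O(kB)$, which is optimal for deterministic algorithms up to a constant factor.
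\end{abstract}

\section{Introduction}

An instance of $k$-median clustering is a sequence $X=(x_1,\dots,x_n)$ of points in a metric space with distance function $d$, together with a positive integer $k$. A solution partitions $X$ into clusters $C_1,\dots,C_t$ with $t\le k$. Its \textbf{cost} is
\[
\sum_{j=1}^t \ \min_{c\in C_j}\ \sum_{x\in C_j} d(x,c),
\]
and $\textsf{OPT}$ denotes the least possible cost.

In the online problem studied here, each point must be given a \textbf{label}, the name of its cluster, before the next point is revealed. Labels are never revised. This models, for instance, a news service that files each incoming article under a story and does not want to refile it later.

Without further information, no online algorithm has a competitive ratio bounded in terms of $n$ and $k$~\cite{LSS16,MNP}. Following Moseley, Newman and Pruhs~\cite{MNP}, we therefore give the algorithm a \textbf{budget} $B\ge\textsf{OPT}$ at the outset. An algorithm is $\rho$-competitive with respect to the budget if on every such instance it uses at most $k$ labels and has cost at most $\rho B$.

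\subsection{Prior Work on Consistent Clustering}

Most work on consistent clustering keeps the \emph{centers} stable and lets points change clusters freely. Liberty, Sriharsha and Sviridenko~\cite{LSS16} never close a center, but open more than $k$ of them. Lattanzi and Vassilvitskii~\cite{LV17} keep $k$ centers and bound the number of times they change, and this direction was developed in~\cite{FLNS21,GKLX21,CJWZ25}. More recent papers~\cite{CFH25,GGMN26} limit the number of points that are reassigned when a given clustering is updated.

The closest work is~\cite{MNP}, which introduced the budget model. Its main theorem gives a deterministic polynomial-time algorithm that is $O(k^5 3^k)$-competitive with respect to the budget, and it also proves a lower bound of $\Omega(k)$. That algorithm maintains a pivot and an estimated center for each label, the latter obtained from offline $k$-median solutions. It updates the pivots by two operations with nine cases in all, under a separation parameter that falls by a factor of $3$ with each new label. The analysis is a nested induction over phases and operations. We know of no later simplification or improvement.

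\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{MNP}, in the stronger form that \emph{there is a deterministic polynomial-time algorithm that is $O(k)$-competitive with respect to the budget}. The model is unchanged, but the algorithm is different, and we make no new claim about the algorithm of~\cite{MNP}. Ours keeps one point per label. It has no phases and no varying parameter, it solves no offline problem, and it does not need to know $k$. Three short lemmas and one charging step give the ratio $80+66k^2$, which already implies the theorem of~\cite{MNP}. Doing the charging along a spanning tree gives $O(k)$.

Several ingredients come from earlier work. From~\cite{MNP} we take the plan of weighting each point by the density around it, keeping a separated representative for each label, and moving representatives toward heavier points. Our weight is a rounded variant of their natural weight. The associated radius is essentially that of Mettu and Plaxton~\cite{MP03}, in the ball-counting form used by B\u{a}doiu, Czumaj, Indyk and Sohler~\cite{BCIS05}. Bounding the number of separated points by $k$ is the classical $k$-center argument~\cite{HS85,Ple87}, also used in~\cite{MNP}. Controlling the drift of a center by a geometric series is familiar from the doubling algorithm of~\cite{CCFM04}. What we add is the separation condition~\eqref{eq:nbr}, the algorithm it permits, and the cost analysis.

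\section{Technical Overview}

When a point $x$ arrives we give it a radius $r(x)$, which is small if many points have already arrived near $x$. The radius is never updated, and it guarantees that some optimal center lies within distance $r(x)$ of $x$. This splits the problem into two questions:
\begin{itemize}
\item Can $k$ labels be assigned online so that every $x$ ends within $O(r(x))$ of the center of its cluster?
\item Why does such a labeling have small cost?
\end{itemize}

For the first question, each label keeps one of its points as an \emph{anchor}, and the anchors are kept separated. The difficulty is to preserve separation when an anchor is replaced by a point of much smaller radius. In terms of radii, the condition of~\cite{MNP} asks that $d(a,b)$ be at least a multiple of $\max\{r(a),r(b)\}$. A point of tiny radius midway between $a$ and $b$ can then be too near to both, so that it cannot replace either one unless the condition is relaxed. We ask instead that $d(a,b)$ exceed $r(a)+r(b)$ by a margin of $\min\{r(a),r(b)\}$. Now a point of much smaller radius is too near to an anchor only if it lies almost inside that anchor's ball, and the margin prevents this from happening for two anchors at once. So one fixed condition can be maintained forever.

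For the second question, we cannot simply add up the radii: $n$ points at one location have radii summing to $\Theta(B\log n)$. We charge to the optimum every point whose distance from the optimal centers is comparable to its radius. The other points sit very near an optimal center. If the center of their own cluster is at distance $\delta$ from it, their radii are $\Omega(\delta)$. Only $O(B/\delta)$ such points can arrive, because each arrival raises the density there. Hence each pair of an optimal center and a label contributes $O(B)$.

\section{Preliminaries}

The following result shows that our bound is tight. It is not used in any proof.

\begin{theorem}[Moseley, Newman and Pruhs~\cite{MNP}]\label{thm:lower}
If a deterministic online algorithm is $\rho$-competitive with respect to the budget, then $\rho=\Omega(k)$.
\end{theorem}

\textbf{Assumptions.} The metric space is arbitrary. Several input points may share a location, and they are counted separately. If $B=0$, the input occupies at most $k$ locations and we use one label for each, so assume $B>0$. For the analysis, fix a set $O$ of at most $k$ locations with
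\begin{equation}\label{eq:budget}
\sum_{x\in X} d(x,O)\le B, \qquad\text{where } d(x,O)=\min_{o\in O}d(x,o).
\end{equation}
The centers of an optimal clustering form such a set.

\textbf{Terminology.} The \textbf{weight} $w(x_i)$ is the largest $w\in\{1,4,16,\dots\}$ such that at least $w$ of the points $x_1,\dots,x_i$ are within distance $B/w$ of $x_i$. It is well defined, since $w=1$ qualifies and no $w>i$ does. The \textbf{radius} of $x$ is
\[
r(x)=\frac{2B}{w(x)}.
\]
Note that two unequal radii differ by a factor of at least $4$. Points $x$ and $y$ are \textbf{neighbors} if
\begin{equation}\label{eq:nbr}
d(x,y)\le r(x)+r(y)+\min\{r(x),r(y)\}. \tag{$\star$}
\end{equation}

\section{Algorithm Description}

Each label in use has an \textbf{anchor}, which is one of the points carrying that label. Initially no label is in use. When a point $x$ arrives, the algorithm computes $r(x)$ and applies one of two rules.

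\begin{enumerate}[label={(\arabic*)}]
\item \textbf{If} no anchor is a neighbor of $x$, \textbf{then} give $x$ a new label and make $x$ its anchor.
\item \textbf{Else} let $a$ be an anchor of smallest radius among those that are neighbors of $x$, with ties broken by label. Give $x$ the label of $a$. If $r(x)<r(a)$, then $x$ replaces $a$ as the anchor.
\end{enumerate}

The algorithm is deterministic. It processes $x_i$ in $O(i\log i)$ operations, by sorting the distances from $x_i$ to the earlier points and then scanning the anchors.

\section{Algorithm Guarantees and Invariants}

The next two theorems together give our result. Theorem~\ref{thm:cost} is proved in Section~\ref{sec:cost}, and Theorem~\ref{thm:labels} in Section~\ref{sec:feasible}.

\begin{theorem}\label{thm:cost}
The clustering produced has cost $O(kB)$. In particular, if $B=\textsf{OPT}$, its cost is $O(k\cdot\textsf{OPT})$.
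\end{theorem}

\begin{theorem}\label{thm:labels}
No more than $k$ labels are ever in use.
\end{theorem}

\subsection{Invariants}

The first property controls the number of labels.

\begin{lemma}\label{lem:separated}
At all times, no two anchors are neighbors.
\end{lemma}

The second controls the cost. Write $c(x)$ for the anchor of $x$'s label after the last point has been processed.

\begin{lemma}\label{lem:drift}
Every $x\in X$ satisfies $d(x,c(x))\le 5r(x)$.
\end{lemma}

\subsection{Proof of Feasibility and the Invariants}\label{sec:feasible}

\begin{proof}[Proof of Lemma~\ref{lem:separated}]
We use induction on the arrivals. Rule (1) clearly preserves the property. Suppose that in rule (2) the point $x$ replaces $a$, so that $4r(x)\le r(a)$, and that $x$ is also a neighbor of another anchor $b$. By the choice of $a$ we have $r(a)\le r(b)$. Then
\[
d(a,b)\le d(a,x)+d(x,b)\le \bigl(r(a)+2r(x)\bigr)+\bigl(r(b)+2r(x)\bigr)\le r(a)+r(b)+r(a).
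\]
So $a$ and $b$ were neighbors before $x$ arrived, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $x\in X$. At least $w(x)$ input points are within distance $B/w(x)$ of $x$. By~\eqref{eq:budget}, one of them is within distance $B/w(x)$ of $O$. Hence $d(x,O)\le r(x)$. If there were more than $k$ anchors, two of them, $a$ and $b$, would have the same nearest point in $O$. Then $d(a,b)\le r(a)+r(b)$, contradicting Lemma~\ref{lem:separated}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $a_0$ be the anchor of $x$'s label just after $x$ is processed. Either $a_0=x$, or $a_0$ is a neighbor of $x$ that $x$ did not replace. In both cases $r(a_0)\le r(x)$ and $d(x,a_0)\le 3r(x)$.

Let $a_0,a_1,\dots,a_m=c(x)$ be the successive anchors of this label from then on. Each $a_j$ with $j\ge1$ is a neighbor of $a_{j-1}$ and has $4r(a_j)\le r(a_{j-1})$, so
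\[
d(a_{j-1},a_j)\le r(a_{j-1})+2r(a_j)\le 2r(a_{j-1})-2r(a_j).
\]
Summing over $j$ gives $d(a_0,c(x))\le 2r(a_0)\le 2r(x)$, and the lemma follows.
\end{proof}

\section{Bounding the Algorithm's Cost}\label{sec:cost}

Let $D(x)=d(x,c(x))$. Each final anchor belongs to its own cluster, so the algorithm's cost is at most $\sum_{x\in X}D(x)$. From here on we use only two facts about the algorithm: $D(x)\le 5r(x)$, and there are at most $k$ final anchors.

We first show that no location lies deep inside the balls of many points of large radius.

\begin{lemma}\label{lem:count}
For every location $p$ and every $s>0$, at most $11B/s$ points $x\in X$ satisfy both $d(x,p)\le r(x)/16$ and $r(x)\ge s$.
\end{lemma}

This count yields the following two bounds, whose proofs are independent of each other.

\begin{lemma}\label{lem:quadratic}
$\sum_{x\in X}D(x)\le (80+66k^2)B$.
\end{lemma}

\begin{lemma}\label{lem:linear}
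$\sum_{x\in X}D(x)\le 35200\,kB$.
\end{lemma}

Lemma~\ref{lem:quadratic} is enough for the main theorem of~\cite{MNP}, and Lemma~\ref{lem:linear} gives Theorem~\ref{thm:cost}. We have not tried to optimize the constants.

\subsection{Proofs for bounding cost}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Fix a weight $w$, and consider the points $x$ of weight $w$ with $d(x,p)\le r(x)/16=B/(8w)$. Any two of them are within distance $B/(4w)$ of each other. There are fewer than $4w$ of them, since otherwise the last to arrive would have weight at least $4w$.

The condition $r(x)\ge s$ says that $w(x)\le 2B/s$. Summing $4w$ over the powers of four $w\le 2B/s$ gives at most $4\cdot\frac43\cdot\frac{2B}{s}\le\frac{11B}{s}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quadratic}]
If $d(x,O)>r(x)/16$, then $D(x)\le 5r(x)\le 80\,d(x,O)$. Divide the remaining points into at most $k^2$ groups, according to their nearest point $o\in O$ and their final anchor $c$. Consider one group and let $\delta=d(o,c)$. Each of its points satisfies
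\[
D(x)\le d(x,O)+\delta,\qquad d(x,o)\le r(x)/16,\qquad \delta\le d(x,o)+D(x)\le 6r(x).
\]
If $\delta>0$, Lemma~\ref{lem:count} with $p=o$ and $s=\delta/6$ shows that the group has at most $66B/\delta$ points. So the terms $\delta$ add up to at most $66B$ in each group. The terms involving $d(x,O)$ add up to at most $80B$ over all of $X$, by~\eqref{eq:budget}.
\end{proof}

To save a factor of $k$, we replace the $k^2$ pairs $(o,c)$ by the edges of a tree.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $Z$ consist of $O$ and the locations of the final anchors, so that $|Z|\le 2k$. Let $T$ be a minimum spanning tree of $Z$ under $d$. Every edge on the path in $T$ from $u$ to $v$ has length at most $d(u,v)$, since a longer edge could be exchanged for $uv$. Regard each edge of $T$ as two opposite arcs. There are at most $4k-2$ arcs, all of positive length.

Fix $x\in X$. Let $z_0$ be a point of $Z$ nearest to $x$, so that $d(x,z_0)\le d(x,O)$ and $d(x,z_0)\le D(x)$. Let $z_0,z_1,\dots,z_m=c(x)$ be the path in $T$ from $z_0$ to $c(x)$. Let $h$ be the first index with $d(x,z_h)\ge D(x)/80$, which exists because $d(x,z_m)=D(x)$. Say that $x$ \emph{uses} the arcs $(z_{j-1},z_j)$ for $1\le j\le h$. The triangle inequality gives
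\begin{equation}\label{eq:walk}
\frac{D(x)}{80}\le d(x,z_h)\le d(x,O)+\sum_{(p,q)\text{ used by }x} d(p,q).
\end{equation}

If $x$ uses $(p,q)$, then the minimality of $h$ and the property of $T$ give, respectively,
\[
d(x,p)\le \frac{D(x)}{80}\le\frac{r(x)}{16}
\qquad\text{and}\qquad
d(p,q)\le d(z_0,c(x))\le 2D(x)\le 10r(x).
\]
By Lemma~\ref{lem:count} with $s=d(p,q)/10$, the arc $(p,q)$ is therefore used by at most $110B/d(p,q)$ points. Summing~\eqref{eq:walk} over $X$ and applying~\eqref{eq:budget}, we obtain
\[
\sum_{x\in X}D(x)\le 80\bigl(B+(4k-2)\cdot 110B\bigr)\le 35200\,kB. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCIS05}
M.~B\u{a}doiu, A.~Czumaj, P.~Indyk and C.~Sohler.
Facility location in sublinear time.
In \emph{International Colloquium on Automata, Languages and Programming}, 2005.

\bibitem{CFH25}
D.~Chakraborty, H.~Fichtenberger, B.~Haeupler, S.~Lattanzi, A.~Norouzi-Fard and O.~Svensson.
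Clustering with label consistency.
arXiv:2512.19654, 2025.

\bibitem{CJWZ25}
T-H.~H. Chan, S.~H.-C. Jiang, T.~Wu and M.~Zhao.
Online clustering with nearly optimal consistency.
In \emph{International Conference on Learning Representations}, 2025.

\bibitem{CCFM04}
M.~Charikar, C.~Chekuri, T.~Feder and R.~Motwani.
Incremental clustering and dynamic information retrieval.
\emph{SIAM Journal on Computing}, 33(6):1417--1440, 2004.

\bibitem{FLNS21}
H.~Fichtenberger, S.~Lattanzi, A.~Norouzi-Fard and O.~Svensson.
Consistent $k$-clustering for general metrics.
In \emph{ACM-SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem{GGMN26}
A.~Gadekar, A.~Gionis, T.~Marette and F.~Nie{\ss}en.
Map-consistent $k$-clustering.
arXiv:2612.30729, 2026.

\bibitem{GKLX21}
X.~Guo, J.~Kulkarni, S.~Li and J.~Xian.
Consistent $k$-median: Simpler, better and robust.
In \emph{International Conference on Artificial Intelligence and Statistics}, pages 1135--1143, 2021.

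\bibitem{HS85}
D.~S. Hochbaum and D.~B. Shmoys.
A best possible heuristic for the $k$-center problem.
\emph{Mathematics of Operations Research}, 10(2):180--184, 1985.

\bibitem{LV17}
S.~Lattanzi and S.~Vassilvitskii.
Consistent $k$-clustering.
In \emph{International Conference on Machine Learning}, pages 1975--1984, 2017.

\bibitem{LSS16}
E.~Liberty, R.~Sriharsha and M.~Sviridenko.
An algorithm for online $k$-means clustering.
In \emph{Workshop on Algorithm Engineering and Experiments}, pages 81--89, 2016.

\bibitem{MP03}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM Journal on Computing}, 32(3):816--832, 2003.

\bibitem{MNP}
B.~Moseley, H.~Newman and K.~Pruhs.
Online $k$-median with consistent clusters.
In \emph{APPROX/RANDOM}, LIPIcs 317, pages 20:1--20:22, 2024.
Also arXiv:2303.15379, 2023.

\bibitem{Ple87}
J.~Plesn\'{\i}k.
A heuristic for the $p$-center problem in graphs.
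\emph{Discrete Applied Mathematics}, 17(3):263--268, 1987.

\end{thebibliography}

\end{document}
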